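\documentclass[amsmath,prl,amssymb,twocolumn]{revtex4}
\usepackage{amsfonts}

\newcommand{\dd}{{\rm d}}
\newcommand{\ra}{\rangle}
\newcommand{\la}{\langle}
\newcommand{\Tr}{{\rm Tr}\,}
\newcommand{\tr}{{\rm tr}\,}

\begin{document}

\title{Arbitrary patterns of Casimir attraction and repulsion between ordinary dielectrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Casimir force between two ordinary dielectrics in vacuum, separated by a plane, can reverse its direction at any prescribed finite set of separations and nowhere else. One body may be a given ball, and the other a smooth solid of revolution made of any given dielectric, however weak. Up to a positive factor, the force can approximate any smooth function on a bounded interval. The only restriction on a finite pattern of signs is attraction at large distances. For weak dielectrics we find the sharp order of the distance beyond which attraction is guaranteed.
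\end{abstract}
\maketitle

\section{Introduction}

How much of the Casimir force can be controlled by shape alone? For nonmagnetic bodies in vacuum the interaction energy is negative. If the bodies are isotropic and lie on opposite sides of a plane, second order perturbation theory says more: the energy is a sum of attractive pair potentials, and the force tends to close the gap. Beyond perturbation theory, attraction is known to hold for mirror images \cite{KK06,Bachas} and for dielectrics in one dimension \cite{LJR}. Rahi, Kardar and Emig \cite{RKE} showed that dielectrics in vacuum have no equilibrium which is stable in all directions. Their theorem does not fix the sign of the force along a given line.

Kenneth and Klich \cite{KK08} asked whether two positive perturbations of a free field must attract, and answered with two toy models. The first couples one dimensional fields of different masses, and the second uses nonlocal potentials of rank one. In each, a numerical evaluation of the energy shows a range of repulsion.

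Electromagnetic examples followed. Levin {\it et al.} \cite{Levin} found a repulsive range for a metal needle above a perforated metal plate. Analytic examples involving anisotropic atoms were given in \cite{Eberlein,SS,Milton}. Marchetta, Parashar and Shajesh \cite{Marchetta} found a second repulsive range for an anisotropic atom on the axis of a dilute anisotropic ring, and the equilibria of such a system were studied in \cite{Warna}. The force on an atom has also been bounded \cite{Venkataram} and optimized numerically \cite{Kilianski}. To our knowledge, the known examples of this geometric repulsion have only a few reversals, and they use metals or strongly anisotropic constituents.

This leaves the general question open. Which patterns of attraction and repulsion are possible, and which materials do they require? Here we show that every finite pattern ending in attraction occurs, with any dielectric.

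Let $A\subset\{z<0\}$ and $B\subset\{z>0\}$ be bounded open sets whose closures reach the plane $z=0$. We displace $B$ by $a{\bf e}_z$, so that $a$ is the width of the empty slab between the bodies. Each body is homogeneous, local, isotropic and nonmagnetic. We assume only that its susceptibility $\chi(\omega)=\epsilon(i\omega)-1$ is continuous and obeys
\begin{equation}\label{material}
0\le\chi(\omega)\le\chi(0),\qquad 0<\chi(0)<\infty,
\end{equation}
as it does for a passive insulator.

We use the exact TGTG formula \cite{KK06,KKT}, with $\hbar=c=k_B=1$:
\begin{equation}\label{TGTG}
E(a)=\int_0^\infty\frac{\dd\omega}{2\pi}\log\det(1-T_A\Gamma_{AB}T_B\Gamma_{BA}).
\end{equation}
Here $\Gamma=\omega^2(\nabla\times\nabla\times+\omega^2)^{-1}$, the subscripts denote its blocks on the bodies, and
\[
T_i=\chi_i(1+\chi_i\Gamma_{ii})^{-1},\qquad i=A,B.
\]
At temperature $\Theta>0$, $E$ is the free energy, and $\int\dd\omega/2\pi$ is replaced by $\Theta$ times the sum over $\omega=2\pi\Theta l$, $l\geq0$, with half weight at $l=0$. The force is $F=-\partial_aE$, and $F>0$ means repulsion.

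The polarizability of $A$ is the matrix $\alpha_{ij}(\omega)=\la{\bf e}_i|T_A|{\bf e}_j\ra$, taken between constant fields. Put $\alpha_\parallel=\alpha_{zz}(0)$ and $\alpha_\perp=[\alpha_{xx}(0)+\alpha_{yy}(0)]/2$. We exclude one value of their ratio:
\begin{equation}\label{generic}
\frac{\alpha_\parallel}{\alpha_\perp}\neq
\begin{cases}5/4,&\Theta=0,\\ 2,&\Theta>0.\end{cases}
\end{equation}
A ball satisfies (\ref{generic}), and so does any body whose axis of least polarizability is vertical. Our main result is the following.

{\bf Theorem.} {\it Fix the temperature, two materials obeying (\ref{material}), and a body $A$ obeying (\ref{generic}). Let $p$ be any nonconstant real polynomial with positive leading coefficient. There is a smooth solid of revolution $B$, diffeomorphic to a ball, such that
\begin{equation}\label{main}
F(a)=-p(a)\,q(a),\qquad q(a)>0\quad\mbox{for all }a\ge0.
\end{equation}
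For any given $R$ and $k$, one may also require that $q/q(0)$ be arbitrarily close to $1$ in $C^k[0,R]$.}

Thus the zeros of the force and their multiplicities can be prescribed exactly. Polynomials with positive leading coefficient are dense in $C^k[0,R]$, so the shape of the force curve is arbitrary as well. The two materials may be the same. If $A$ is a ball centered on the axis, the lateral force and the torque vanish, and every zero is an equilibrium.

We begin with the restrictions that hold for all bodies. We then show that a thin tilted band can repel $A$, and that the forces of many bands can cancel to any order at one point while remaining attractive elsewhere. Finally we split this degenerate zero into the zeros of $p$.

\section{Attraction at large distances and for weak dielectrics}

In this section we show that the form (\ref{main}) is necessary, and we collect the estimates used later. The letters $C,c$ denote positive constants which may change from line to line.

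In Fourier space $\Gamma$ is the matrix $(\omega^2+{\bf k}{\bf k}^T)/(\omega^2+{\bf k}^2)$. Hence $0\le\Gamma\le1$, and $\Gamma$ is strongly continuous in $\omega\ge0$. It follows that $\chi_i/(1+\chi_i)\le T_i\le\chi_i$, that $\alpha(\omega)$ is bounded and continuous, and that $\alpha(0)$ is positive definite. Away from the origin the kernel is
\begin{equation}\label{kernel}
\Gamma({\bf x})=\frac{e^{-u}}{4\pi r^3}\left(P-Q\,\hat{\bf x}\hat{\bf x}^T\right),
\end{equation}
where $r=|{\bf x}|$, $u=\omega r$, $P=1+u+u^2$ and $Q=3+3u+u^2$. This expression continues analytically to ${\bf x}'={\bf x}+\zeta{\bf e}_z$ with complex $|\zeta|\le r/10$, and there
\begin{equation}\label{kb}
|\Gamma({\bf x}')|+r|\nabla\Gamma({\bf x}')|\le Cr^{-3}e^{-\omega r/2}.
\end{equation}

Let $X=T_B^{1/2}\Gamma_{BA}T_A^{1/2}$, which is a Hilbert--Schmidt operator. The integrand of (\ref{TGTG}) is
\begin{equation}\label{series}
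\log\det(1-X^TX)=-\sum_{j\ge1}\frac1j\Tr(X^TX)^j.
\end{equation}
Let $\bar\gamma<1$ be the larger of the two numbers $\chi_i(0)/[1+\chi_i(0)]$. Then $T_i^{1/2}\Gamma_{ii}T_i^{1/2}\le\bar\gamma$, so the Cauchy--Schwarz inequality for the positive form $\Gamma$ gives $\|X\|\le\bar\gamma$ at real $a$. By (\ref{kb}), the series and its frequency integral converge uniformly under small complex changes of $a$. Thus $F$ is real analytic for $a>0$. It is analytic at $a=0$ too if the bodies do not touch there.

At large distances the bodies act as dipoles. For constant symmetric matrices $\alpha,\beta$, Eq.~(\ref{kernel}) gives the potential of Craig and Power \cite{CP},
\begin{align}
\int_0^\infty\frac{\dd\omega}{2\pi}&\tr[\alpha\Gamma({\bf x})\beta\Gamma({\bf x})]=c_\Theta W(\alpha,\beta;{\bf x}),\nonumber\\
W=r^{-m}\big[&b_0\tr\alpha\beta-b_1\,\hat{\bf x}\cdot\alpha\beta\hat{\bf x}\nonumber\\
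&+b_2(\hat{\bf x}\cdot\alpha\hat{\bf x})(\hat{\bf x}\cdot\beta\hat{\bf x})\big].\label{W}
\end{align}
For $\Theta>0$ we use the same notation for the $l=0$ term of the sum. The constants are
\[
\begin{array}{c|ccc}
 &m&(b_0,b_1,b_2)&c_\Theta\\ \hline
\Theta=0&7&(13,56,63)&1/(128\pi^3)\\
\Theta>0&6&(1,6,9)&\Theta/(32\pi^2)
\end{array}
\]
The trace in (\ref{W}) shows that $W>0$ for positive definite $\alpha,\beta$.

Now let $a\to\infty$ in a narrow sector around the positive axis. By (\ref{kb}), the terms $j\ge2$ in (\ref{series}) and the variation of the kernel over the bodies contribute $o(|a|^{-m})$. Only frequencies of order $1/|a|$ matter, so $E=-Ca^{-m}[1+o(1)]$ with $C>0$. Cauchy's formula allows us to differentiate this relation, and $F<0$ for large real $a$.

Therefore $F$ has finitely many zeros on any half line $a\ge a_0>0$, and has the form (\ref{main}) there. For bodies that do not touch we may take $a_0=0$. For such bodies the theorem gives a complete list of the possible patterns.

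For weak dielectrics we can say where attraction sets in. {\it Let $D$ be the largest distance between a point of $A$ and a point of the displaced body $B$. At any temperature,}
\begin{equation}\label{weak}
a>4\bar\gamma D\quad\Longrightarrow\quad F(a)<0.
\end{equation}

To prove this, differentiate (\ref{series}). Frequencies with $\chi_A\chi_B=0$ do not contribute. Any other frequency contributes
\[
F_\omega=2\chi_A\chi_B\Tr(Y_A\Gamma_{AB}Y_B\,\partial_a\Gamma_{BA}),
\]
where $\chi_BY_B=T_B$ and $\chi_AY_A=T_A^{1/2}(1-X^TX)^{-1}T_A^{1/2}$. By the Schur complement formula, the last operator is the $AA$ block of $(\chi^{-1}+\Gamma)^{-1}$ on $A\cup B$. Hence $1-\bar\gamma\le Y_i\le1$ for both bodies.

Put $\kappa=\omega+3/r$, and let $|\cdot|$ be the Frobenius norm. The eigenvalues of (\ref{kernel}) are $e^{-u}/(4\pi r^3)$ times $P$, $P$ and $-2(1+u)$. Their logarithmic derivatives in $r$ lie between $-\kappa$ and $-\kappa/2$. A transverse derivative of the matrix is orthogonal to the radial derivative and has smaller norm. Indeed, in units of $(e^{-u}/4\pi r^4)^2$ its squared norm is $2Q^2$, while the third eigenvalue alone contributes $4Q^2$ to the radial one. Consequently
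\[
\partial_r|\Gamma|^2\le-\kappa|\Gamma|^2,\qquad|\partial_z\Gamma|\le\kappa|\Gamma|.
\]

Let $I=\int_A\int_B\kappa|\Gamma|^2/r$. Since $\partial_zr\ge a/r$, replacing both $Y_i$ by $1$ in $F_\omega/(\chi_A\chi_B)$ gives at most $-aI$. With $\kappa_0=\omega+3/D$, the error of this replacement is at most
\begin{align*}
4\bar\gamma\|\Gamma_{BA}\|_{\rm HS}\|\partial_a\Gamma_{BA}\|_{\rm HS}
&\le2\bar\gamma\int_A\!\int_B\Big(\kappa_0+\frac{\kappa^2}{\kappa_0}\Big)|\Gamma|^2\\
&\le4\bar\gamma DI,
\end{align*}
because $\kappa_0\le\kappa\le\kappa_0D/r$. This proves (\ref{weak}). We shall see that the order $\bar\gamma D$ cannot be improved.

\section{Depolarization: repulsion from a thin tilted band}

A thin sheet of isotropic material is less polarizable along its normal ${\bf n}$ than along its surface. Its polarizability per unit volume is $\chi\beta_{\bf n}$, where
\begin{equation}\label{beta}
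\beta_{\bf n}=1-\gamma\,{\bf n}{\bf n}^T,\qquad\gamma=\frac{\chi}{1+\chi}.
\end{equation}
The role of such shape anisotropy in repulsion is familiar from \cite{Levin,SS}, and coaxial anisotropic rings were used in \cite{Marchetta}. We need to derive this description from (\ref{TGTG}), with errors controlled at all separations. From now on $\chi=\chi_B$.

Choose finitely many points $(\rho_i,h_i)$ of the meridian half plane, with $\rho_i,h_i>0$. At each, choose a unit vector ${\bf n}_i$ in that plane and a weight $t_i>0$. Let $\xi,\zeta$ be orthonormal coordinates centered at $(\rho_i+2i\eta,h_i)$, with $\zeta$ along ${\bf n}_i$. Rotating the rectangle
\[
|\xi|<\eta/2,\qquad0<\zeta<d_i=\eta^3t_i/\rho_i
\]
about the $z$ axis gives a band $S_i$ of volume $2\pi t_i\eta^4[1+O(\eta)]$. For small $\eta$ the bands are disjoint, even if some of the chosen points coincide.

Fix a half shell $\Omega=\{z\ge0,\ r_1\le r\le r_2\}$, with $r_1>0$, containing all the circles $(\rho_i,h_i)$ in its interior. Let $\tilde B\subset\Omega$ be an open set which differs from $\bigcup S_i$ by a volume of at most $\eta^5$. Our body is the enlarged copy $B=L\tilde B$.

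Write $\bar\alpha={\rm diag}(\alpha_\perp,\alpha_\perp,\alpha_\parallel)$ and ${\bf n}=(n_1,0,n_3)$. Using the static value of $\gamma$, define
\begin{align}
U_{\bf n}(\rho,z)&=W\big(\bar\alpha,\beta_{\bf n};(\rho,0,z)\big),\nonumber\\
\varphi_i(s)&=\partial_zU_{{\bf n}_i}(\rho_i,h_i+s).\label{phi}
\end{align}
We normalize the exact force by
\[
\Phi(s)=\frac{LF(Ls)}{E_0},\qquad E_0=2\pi c_\Theta\chi(0)\eta^4L^{3-m}.
\]

{\it There is a $\delta>0$ such that, as $L\to\infty$ and $\eta\to0$, the function $\Phi$ is analytic on $|s|\le2\delta$ and
\begin{equation}\label{limit}
\Phi(s)=\sum_it_i\varphi_i(s)+o(1)\,(1+|s|)^{-m-1}.
\end{equation}
The error is uniform on this disc and on the half line $s\ge0$. It is also uniform in the choice of $\tilde B$ and for positive weights in a compact set.}

To derive this, divide all lengths by $L$. The bodies become $A/L$ and $\tilde B$, the frequency in $\Gamma$ becomes $w=L\omega$, and the susceptibilities are evaluated at $w/L$.

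We first find how $\Gamma$ acts on one band $S$ of thickness $d$. Its unit normal field is ${\bf n}=\nabla\zeta$. Consider the Lipschitz function
\[
\psi=\min\{\zeta_+,d\}\,\big(1-\eta^{-2}{\rm dist}({\bf x},S)\big)_+ .
\]
In $L^2(\mathbb R^3)$ we have
\[
\|\psi\|=O(\eta^{9/2}),\qquad\|\nabla\psi-1_S{\bf n}\|=O(\eta^{5/2}).
\]
Indeed, $\psi=O(\eta^3)$, and its support has volume $O(\eta^3)$. Differentiating the first factor gives $1_S{\bf n}$ plus a bounded term at the two edges, which have volume $O(\eta^5)$. Differentiating the second factor gives a term of size $O(\eta)$.

Any ${\bf v}\in C^1(\Omega)$ splits as ${\bf n}({\bf n}\cdot{\bf v})+{\bf n}\times({\bf v}\times{\bf n})$. Therefore
\[
1_S{\bf v}=\nabla(\psi\,{\bf n}\cdot{\bf v})+\nabla\times(\psi\,{\bf v}\times{\bf n})+O(\eta^{5/2})\|{\bf v}\|_{C^1}.
\]
The Fourier form of $\Gamma$ shows that it fixes gradients, and that $\|\Gamma\,\nabla\times{\bf f}\|\le(w/2)\|{\bf f}\|$. Hence, in $L^2(\mathbb R^3)$,
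\begin{equation}\label{band}
\Gamma(1_S{\bf v})=1_S\,{\bf n}({\bf n}\cdot{\bf v})+O\big((1+w)\eta^{5/2}\big)\|{\bf v}\|_{C^1}.
\end{equation}
Since this holds in all of space, it also bounds the field that one band produces on the others.

Apply $1+\chi\Gamma$ to $\sum_i1_{S_i}\beta_{{\bf n}_i}{\bf v}$. Because $\chi(1-\gamma)=\gamma$, the result is $\sum_i1_{S_i}{\bf v}$, up to the error in (\ref{band}). The volume $\eta^5$ by which $\tilde B$ differs from the bands causes an error of no larger order. As $\|T_{\tilde B}\|\le\chi(0)$, we obtain
\begin{equation}\label{Tband}
T_{\tilde B}{\bf v}=\chi\sum_i1_{S_i}\beta_{{\bf n}_i}{\bf v}+O\big((1+w)\eta^{5/2}\big)\|{\bf v}\|_{C^1}.
\end{equation}

Next let $\sigma\ge0$ and take complex $s$ with $|s-\sigma|\le3\delta(1+\sigma)$. For ${\bf y}\in\Omega$, the length $|{\bf y}+\sigma{\bf e}_z|$ is comparable to $1+\sigma$. Choose $\delta$ small, depending only on $\Omega$. For large $L$ and $|{\bf x}|\le C/L$, Eq.~(\ref{kb}) then bounds $\Gamma({\bf y}+s{\bf e}_z-{\bf x})$ and its gradient by $CG$, where
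\[
G=(1+\sigma)^{-3}e^{-cw(1+\sigma)}.
\]
Thus $\|X\|_{\rm HS}^2\le CL^{-3}\eta^4G^2$. The series (\ref{series}) is analytic in $s$, and its terms with $j\ge2$ are smaller than this bound by a factor $O(L^{-3}\eta^4)$.

In the term $j=1$, replace ${\bf x}\in A/L$ by $0$ in the kernels. This costs $O(L^{-4}\eta^4G^2)$ and reduces $T_{A/L}$ to the matrix $L^{-3}\alpha(w/L)$. Now use (\ref{Tband}) on the columns of $\Gamma({\bf y}+s{\bf e}_z)$. The integral around each band averages $\alpha$ over rotations about the axis, so
\begin{align*}
-\frac{L^3}{\eta^4}\log\det(1-X^TX)={}&2\pi\chi\sum_it_i\tr(\bar\alpha\Gamma_i\beta_{{\bf n}_i}\Gamma_i)\\
&+O\big(L^{-1}+(1+w)\eta^{1/2}\big)G^2.
\end{align*}
Here $\Gamma_i$ is the kernel at $(\rho_i,0,h_i+s)$, and $\chi,\bar\alpha,\beta$ are still evaluated at $w/L$.

At $\Theta=0$, integrate with the measure $\dd w/(2\pi L)$. The material parameters are bounded and continuous at zero frequency. In the variable $w(1+\sigma)$, dominated convergence shows that replacing them by their static values changes the $w$ integral by $o(1)(1+\sigma)^{-7}$, uniformly in $\sigma$. At $\Theta>0$, the factor $G^2$ makes the terms $l\ge1$ exponentially small in $L(1+\sigma)$. In both cases (\ref{W}), continued analytically in $s$, gives
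\[
\frac{E(Ls)}{E_0}=-\sum_it_iU_{{\bf n}_i}(\rho_i,h_i+s)+o(1)(1+\sigma)^{-m}.
\]
Cauchy's formula now yields (\ref{limit}).

The freedom in $\tilde B$ lets us make it a single smooth body. In the meridian plane, join the rectangles into a chain by disjoint thin corridors inside $\Omega$. Start the chain with a horizontal corridor from the axis, and end it with a corridor that reaches $z=0$. After the corners are rounded, rotation gives a smooth body diffeomorphic to a ball. The change of volume can be made as small as we wish.

We shall need this body to depend continuously on the weights. Construct it for reference weights $t^*$. To pass to $t$, flow for time $\log(t_i/t_i^*)$ along the vector field $\zeta\partial_\zeta$, cut off to a small neighborhood of the $i$th rectangle. For fixed $\eta$ and $t$ in a compact set the Jacobians are bounded, so the volume condition can be met for all these $t$ at once. Multiplication by $1_{\tilde B}$ is then strongly continuous in $t$, and hence so is
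\begin{equation}\label{cont}
T_{\tilde B}=\chi1_{\tilde B}(1+\chi1_{\tilde B}\Gamma1_{\tilde B})^{-1}1_{\tilde B}.
\end{equation}
The block of $\Gamma$ between $A/L$ and $\Omega$ is Hilbert--Schmidt, so $X^TX$ is continuous in trace norm. By dominated convergence, $\Phi$ is continuous in $t$ on the disc $|s|\le2\delta$.

A single band can already repel. Expanding (\ref{W}) to first order in $z$, we find
\begin{equation}\label{tilt}
\partial_zU_{\bf n}(1,0)=-\gamma n_1n_3\big[(2b_2-b_1)\alpha_\perp-b_1\alpha_\parallel\big].
\end{equation}
The bracket is nonzero exactly when (\ref{generic}) holds. One of the tilts $n_1n_3=\pm\frac12$ therefore makes (\ref{tilt}) positive. For this tilt and a small $h>0$,
\begin{equation}\label{g}
g(s)=\partial_zU_{\bf n}(1,h+s)\quad\mbox{satisfies}\quad g(0)>0.
\end{equation}

This also shows that (\ref{weak}) has the right order. Let $A$ be a ball of the same material as $B$, so that $\gamma=\bar\gamma$. Then (\ref{tilt}) equals $\gamma(b_2-b_1)\alpha_\perp$, while $|\partial_z^2U_{\bf n}(1,z)|\le C\alpha_\perp$ with an absolute constant. Thus $\partial_zU_{\bf n}(1,z)>0$ for $0\le z\le c\gamma$. Take $h=s=c\gamma/2$ and $r_2=2$ in (\ref{limit}). We get repulsion at $a=c\gamma L/2$ with $D\le4L$, that is, at $a\ge c\bar\gamma D/8$.

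\section{Cancellation between bands to arbitrary order}

Let $\mathcal C$ be the cone of finite combinations of the profiles (\ref{phi}) with nonnegative coefficients. Negative coefficients are unavailable, because they would require negative thicknesses. Nevertheless, we show that $\mathcal C$ contains a force which vanishes to any given order $N\ge1$ at $s=0$ and is attractive for all $s>0$.

Consider first two bands of equal weight, with normals ${\bf e}_x$ and ${\bf e}_z$. Since $\beta_{{\bf e}_x}+\beta_{{\bf e}_z}=2-\gamma+\gamma{\bf e}_y{\bf e}_y^T$, we have
\[
U_{{\bf e}_x}+U_{{\bf e}_z}=r^{-m}(c_0+c_1z^2/r^2),
\]
where
\begin{align*}
c_0&=(2-\gamma)[b_0\tr\bar\alpha+(b_2-b_1)\alpha_\perp]+\gamma b_0\alpha_\perp,\\
c_1&=(2-\gamma)(b_2-b_1)(\alpha_\parallel-\alpha_\perp).
\end{align*}
The force of the pair is $-K$, with
\begin{equation}\label{K}
K(\rho,z)=z\,\frac{(mc_0-2c_1)\rho^2+m(c_0+c_1)z^2}{r^{m+4}}.
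\end{equation}
Both coefficients are positive, the first because $mb_0\ge2(b_2-b_1)$. So this pair always attracts.

Put $K_\rho(s)=K(\rho,1+s)$, so that $-K_\rho\in\mathcal C$. The function $K$ is homogeneous of degree $-m-1$ and decays like $\rho^{-m-2}$. For real $\tau$ it follows that
\begin{equation}\label{mellin}
\int_0^\infty K_\rho(s)\,\rho^{m+i\tau}\dd\rho=M(\tau)(1+s)^{i\tau},
\end{equation}
where $M$ is continuous and $M(0)>0$.

Equation (\ref{mellin}) explains the mechanism. A flat array of such pairs with density $\rho^m$ exerts an attraction independent of distance. A large tilted band exerts a nearly constant repulsion which can cancel it. Small modulations of the density then supply oscillating terms of either sign. As in the first model of \cite{KK08}, the sign is decided by competing terms with different dependence on distance. We turn this picture into a proof by a separation argument.

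Let $Jf\in\mathbb R^N$ list the Taylor coefficients of $f$ at $0$ of orders $0,\dots,N-1$, and let $\pi_f$ be the corresponding polynomial. Fix a smooth cutoff $\vartheta$ equal to $1$ near $0$ and to $0$ for $s\ge1$. Set
\[
Hf(s)=s^{-N}(1+s)^{N+m+1}\,[f(s)-\vartheta(s)\pi_f(s)].
\]
For $f\in\mathcal C$ this is a continuous function on the compact interval $[0,\infty]$, with $Hf(\infty)=\lim s^{m+1}f(s)$.

{\it We claim that $J\mathcal C=\mathbb R^N$, and that some $f\in\mathcal C$ has $Jf=0$ and $Hf<0$ on $[0,\infty]$.}

The main step is to rule out linear obstructions. Suppose that $\lambda\in\mathbb R^N$ and a finite measure $\nu\ge0$ on $[0,\infty]$ satisfy
\begin{equation}\label{ell}
\ell(f)\equiv\lambda\cdot Jf+\int Hf\,\dd\nu\ge0\qquad(f\in\mathcal C).
\end{equation}
We show that $\lambda=0$ and $\nu=0$. Split the functional as
\[
\ell(f)=\ell_0(f)+\int_{(1,\infty)}f\,\dd\mu+\nu(\{\infty\})Hf(\infty).
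\]
Here $\dd\mu=s^{-N}(1+s)^{N+m+1}\dd\nu$, and $\ell_0$ is bounded on $C^N[0,1]$ by Taylor's theorem.

Integrate the inequality $\ell(K_\rho)\le0$ against $\rho^m\dd\rho$. The first term gives the finite number $M(0)\ell_0(1)$, since $\|K_\rho\|_{C^N[0,1]}\le C(1+\rho)^{-m-2}$. The other two terms are nonnegative, so their integrals must be finite. By (\ref{mellin}) and Tonelli's theorem, the second gives $M(0)\mu((1,\infty))$, so $\mu$ is a finite measure. In the third, $HK_\rho(\infty)=m(c_0+c_1)>0$ does not depend on $\rho$, so $\nu(\{\infty\})=0$. Thus $\ell$ extends to bounded smooth functions, and
\begin{equation}\label{mass}
M(0)\,\ell(1)=\int_0^\infty\ell(K_\rho)\rho^m\dd\rho\le0.
\end{equation}

The tilted band gives the opposite inequality. By homogeneity, $g(s/\Lambda)$ belongs to $\mathcal C$ for every $\Lambda>0$. As $\Lambda\to\infty$ it tends to the constant $g(0)>0$, both in $C^N[0,1]$ and boundedly at each point. Hence $\ell(1)\ge0$. Equation (\ref{mass}) now forces $\ell(K_\rho)=0$ for almost every $\rho$. By (\ref{mellin}) and Fubini's theorem,
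\begin{equation}\label{osc}
\ell\big((1+s)^{i\tau}\big)=0\qquad\mbox{for all small }|\tau|.
\end{equation}

In particular, $\ell$ vanishes on $\sin^{2N}[\tau\log(1+s)]$ for small $\tau>0$. This function is nonnegative and has $J=0$, so $\nu$ is carried by its zeros. Two values of $\tau$ with irrational ratio show that $\nu$ is concentrated at $s=0$. Then (\ref{osc}) reads
\[
\sum_{j<N}\lambda_j\binom{i\tau}{j}+\nu(\{0\})\binom{i\tau}{N}=0.
\]
These polynomials in $\tau$ have different degrees, so $\lambda=0$ and $\nu=0$.

We can now prove the claim. Taking $\nu=0$ in (\ref{ell}), we see that the convex cone $J\mathcal C$ lies in no half space. It is therefore all of $\mathbb R^N$. Choose $f_j^\pm\in\mathcal C$ such that $Jf_j^\pm$ is plus or minus the $j$th unit vector, and consider the convex set
\[
Z=\{(Jf,Hf+v):\ f\in\mathcal C,\ v\in C[0,\infty],\ v>0\}.
\]
Combinations of the $f_j^\pm$ show that $Z$ contains all $(y,v)$ with $|y|<1$ and $v>C$. So $Z$ has interior points in $\mathbb R^N\times C[0,\infty]$.

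If $Z$ missed the origin, the Hahn--Banach and Riesz theorems would give a nonzero functional $(\lambda,\nu)$, nonnegative on $Z$. Taking $f=0$ would show that $\nu\ge0$, and letting $v\to0$ would give (\ref{ell}). We have just excluded this. Hence $Z$ contains the origin, which proves the claim.

Finally, add a small positive multiple of $\sum_j(f_j^++f_j^-)$ to the function $f$ of the claim. We obtain a finite sum $\Phi_*=\sum_it_i^*\varphi_i$, with all $t_i^*>0$, for which the vectors $J\varphi_i$ span $\mathbb R^N$ and
\begin{equation}\label{star}
\Phi_*(s)=-s^Nq_*(s),\qquad q_*(s)\ge\frac{c}{(1+s)^{N+m+1}}
\end{equation}
for all $s\ge0$. The function $q_*$ is analytic wherever $\Phi_*$ is.

\section{Prescribing the zeros of the exact force}

We now prove the theorem. We may assume that $p$ is monic, of degree $N$. Take the bands that appear in (\ref{star}). Since the $J\varphi_i$ span $\mathbb R^N$, there is an affine family of weights $t(y)$, with $t(0)=t^*$, such that
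\[
J\sum_it_i(y)\varphi_i=y.
\]
The weights remain positive on a small closed ball $|y|\le y_0$. Let $\Phi(s;y)$ be the normalized exact force of the corresponding smooth body.

The polynomial $p_L(s)=L^{-N}p(Ls)$ tends to $s^N$. For large $L$, all its zeros lie in $|s|<\delta/2$. For $0\le j<N$ define
\[
\Psi_j(y)=\frac1{2\pi i}\oint_{|s|=\delta}\frac{s^{N-1-j}\,\Phi(s;y)}{p_L(s)}\,\dd s.
\]
The map $\Psi$ is real and continuous. By (\ref{limit}), $\Psi(y)\to y$ uniformly as $L\to\infty$ and $\eta\to0$. Hence $y\mapsto y-\Psi(y)$ eventually maps the ball into itself. Brouwer's theorem gives a point with $\Psi(y)=0$, and any such point tends to $0$ in the limit. We fix this choice of $y$.

By Hermite interpolation at the zeros of $p_L$, we can write $\Phi=-p_Lq_L+\mathcal R$, where $q_L$ is analytic on the disc and $\mathcal R$ is a polynomial of degree less than $N$. The equations $\Psi_j=0$ say that the coefficients of $s^{-1},\dots,s^{-N}$ in the expansion of $\mathcal R/p_L$ at infinity vanish. Thus $\mathcal R=0$, and
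\[
\Phi(s;y)=-p_L(s)\,q_L(s)
\]
holds exactly.

It remains to exclude other zeros. On $|s|=\delta$ we have $q_L\to q_*$ uniformly, and the maximum principle extends this to $|s|\le\delta$. By (\ref{star}), $q_L$ is eventually positive on $[0,\delta]$. For $s\ge\delta$, Eqs.~(\ref{limit}) and (\ref{star}) give
\[
\Phi(s;y)\le[-c+o(1)](1+s)^{-m-1}<0,
\]
while $p_L(s)>0$. So $q_L=-\Phi/p_L$ is positive on the whole half line. Returning to $a=Ls$, we obtain (\ref{main}) with
\[
q(a)=E_0L^{-N-1}q_L(a/L).
\]
Moreover $q(a)/q(0)\to1$ uniformly on bounded sets of complex $a$, and therefore in $C^k[0,R]$. This completes the proof.

If the bodies may have several components, the factor $q(0)$ can be removed and the bodies can be made congruent. {\it For any material obeying (\ref{material}), the forces between a body and its image under ${\bf x}\mapsto-{\bf x}$ are dense in $C^k[0,R]$.} Thus the attraction of mirror images \cite{KK06,Bachas} can be replaced by an arbitrary force law once one image is given a half turn about the $z$ axis. Repulsion between congruent bodies was found earlier in an interleaved geometry \cite{RJJ}, which has no separating plane.

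To see this, take a pair $A,B$ from the theorem, both made of the given material. As the lower body use
\[
\bigcup_{j=1}^n(A+j\Lambda{\bf e}_x)\cup(-B-j\Lambda{\bf e}_x).
\]
Together with its inverted image it forms $2n$ pairs, each congruent to $(A,B)$. As $\Lambda\to\infty$, Eq.~(\ref{kb}) shows that the blocks of $\Gamma$ between different pairs tend to zero in Hilbert--Schmidt norm. This is uniform in $\omega$ and in a complex neighborhood of $[0,R]$. By (\ref{series}) and dominated convergence, the total force tends to $-2npq$ in $C^k[0,R]$. Since $q(0)\to0$ in our construction, we can choose $n$ so that $2nq(0)$ is arbitrarily close to $1$. The total force is then arbitrarily close to $-p$.

\section{Summary}

Between two bounded dielectrics separated by a plane, the force is analytic away from contact and attractive at large distances. We have shown that every finite pattern of zeros compatible with these facts is realized, for the electromagnetic field, by a ball and a solid of revolution. This holds for any insulating material and at any temperature. Nonlocal response, fields of different masses, metals and anisotropic materials are all unnecessary. In particular, there can be any number of equilibria that are stable along the axis, although none is stable in all directions \cite{RKE}.

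This is an existence result, and we have not estimated the size of $B$ or the strength of the force. In our construction the force is very weak. The body $B$ is wide and thin, and it meets the separating plane far from $A$, so the gap $a$ is much smaller than the shortest distance between the bodies. For weak dielectrics, (\ref{weak}) shows that repulsion requires an overall extent of at least $a/(4\bar\gamma)$. We have not treated metals, the exceptional ratio in (\ref{generic}), or infinite sequences of zeros accumulating at contact.

\end{document}
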